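\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\cO}{\mathscr O}

\begin{document}
\title[Quantum polydisk versus quantum ball]{A short proof that the quantum
polydisk\\ is not the quantum ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\,Yu.\,Pirkovskii proved that, for $|q|=1$, $n\ge 2$, and $r<\infty$, there is no
topological isomorphism between the quantum polydisk algebra $\cO_q(\DD^n_r)$ and the
quantum ball algebra $\cO_q(\BB^n_r)$. We give a short elementary proof, which
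amounts to estimating the norm of one product in both algebras. It uses no spectral
theory, and it covers the case $q=1$ without appealing to the theorems of Poincar\'e
and Forster.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A recurring task in noncommutative complex analysis is to tell two domains apart by
means of their function algebras. The model is H.\,Poincar\'e's theorem
\cite{Poincare} that, for $n\ge 2$ and $0<r<\infty$, no biholomorphic map takes the
polydisk $\DD^n_r=\{z\in\CC^n:\max_i|z_i|<r\}$ onto the ball
$\BB^n_r=\{z\in\CC^n:\sum_i|z_i|^2<r^2\}$. Two lines of noncommutative work are
relevant here.

\begin{itemize}
\item
A.\,Yu.\,Pirkovskii introduced Fr\'echet algebras $\cO_q(\DD^n_r)$ and
$\cO_q(\BB^n_r)$ of power series in $q$-commuting variables. The main result of
\cite{Pir}, announced in \cite{Pir_ann}, is that they are not topologically
isomorphic when $|q|=1$, $n\ge 2$, and $r<\infty$. The deformation theory of these
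algebras is developed in \cite{Pir_def}.
\item
Isomorphism problems for operator algebras have been studied in the setting of
subproduct systems \cite{SS,DM} and of bounded functions on noncommutative
varieties \cite{SSS,SaSh,SSSS}. The usual strategy there is to replace a given
isomorphism by a graded one. These papers concern Banach algebras rather than the
Fr\'echet algebras considered here.
\end{itemize}

Our purpose is to simplify the proof of Pirkovskii's theorem. The only earlier proof
known to us is the original one. For $q\ne 1$, it shows that an isomorphism fixes the
origin, that its linear part is invertible, that this linear part is a monomial
matrix, and that the nonzero entries are unimodular. It then compares the joint
$\ell^2$-spectral radii of the generators; for this, the joint spectral radius is
first extended to Arens-Michael algebras, shown to be invariant, and computed in both
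algebras. The case $q=1$ is deduced from Poincar\'e's theorem and from O.\,Forster's
duality between Stein spaces and Stein algebras \cite{For}.

We use a more elementary difference between the two algebras. On the polydisk,
multiplication by the $m$th power of a coordinate preserves norms. On the ball,
multiplication by $x_1^m$ divides the norm of a form of degree $m$ in
$x_2,\ldots,x_n$ by $\binom{2m}{m}^{1/2}$, which grows exponentially. An isomorphism
that fixes the origin distorts the norms in degrees up to $d$ only subexponentially
in $d$, so it cannot absorb this factor. All we need to know about its linear part is
that \emph{one entry is zero}. Thus both the joint spectral radius and the
determination of the linear part drop out, and the same estimate settles the case
$q=1$ as well.

Section~\ref{sect:prelim} recalls the definitions. Section~\ref{sect:trunc} contains
the norm estimates just described, and Section~\ref{sect:Poincare} deduces the
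theorem (Theorem~\ref{thm:main}). No result of \cite{Pir} is assumed. The ideas
borrowed from there and elsewhere are credited where they occur.

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras are complex and unital, and homomorphisms preserve the identity. For a
multi-index $k\in\Z_+^n$, we write $|k|=k_1+\cdots+k_n$, $k!=k_1!\cdots k_n!$, and
$x^k=x_1^{k_1}\cdots x_n^{k_n}$. From now on, $|q|=1$ and $0<r<\infty$. In this case
the definitions of \cite[Section 3]{Pir} read as follows.

\begin{definition}
Let $w(k)=1$ for the polydisk, and let $w(k)=(k!/|k|!)^{1/2}$ for the ball. The
algebras $\cO_q(\DD^n_r)$ and $\cO_q(\BB^n_r)$ consist of the series
$a=\sum_k c_kx^k$ such that
\[
\|a\|_\rho=\sum_{k\in\Z_+^n}|c_k|\,w(k)\,\rho^{|k|}<\infty\qquad(0<\rho<r)
\]
for the respective weight $w$. They are topologized by these norms, and the product is
\begin{equation}
\label{product}
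x^kx^\ell=q^{-\sum_{i>j}k_i\ell_j}\,x^{k+\ell}.
\end{equation}
In particular, $x_ix_j=qx_jx_i$ for $i<j$.
\end{definition}

The norms are submultiplicative, since $w(k+\ell)\le w(k)w(\ell)$. (For the ball,
$w(k)^{-2}$ counts the words in which each letter $i$ occurs $k_i$ times, and
concatenation of words of given lengths is injective.) Each series converges to the
element it represents, so polynomials are dense.

The substitution $x^k\mapsto r^{|k|}x^k$ identifies each algebra of radius $r$ with
its counterpart of radius $1$. It therefore suffices to consider
\[
A=\cO_q(\DD^n_1),\qquad B=\cO_q(\BB^n_1).
\]
For $E\in\{A,B\}$, let $E_{\ge d}$ be the closed subspace of series with no terms of
degree less than $d$. By \eqref{product}, $E_{\ge d}E_{\ge e}\subseteq E_{\ge d+e}$.

For $q=1$ these are the usual algebras of holomorphic functions. This is well known
(see \cite{AM} and \cite[Section 3]{Pir}), and we use it only to change coordinates
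in that case. We include a proof for completeness.

\begin{lemma}
\label{lemma:classical}
If $q=1$, then Taylor expansion at $0$ identifies the Fr\'echet algebras
$\cO(\DD^n_1)$ and $\cO(\BB^n_1)$ with $A$ and $B$, respectively.
\end{lemma}
\begin{proof}
Let $\Omega$ be either domain, and let $s_k=\sup_\Omega|z^k|$. Then
\[
s_k\le w(k)\le(|k|+1)^{n/2}s_k.
\]
For the polydisk this is trivial. For the ball, the first inequality follows from the
multinomial expansion of $(\sum_i|z_i|^2)^{|k|}$. The second holds because the mean of
$|z^k|^2$ over the unit sphere equals $(n-1)!\,k!/(n-1+|k|)!$
\cite[Proposition 1.4.9]{Rudin}, which is at least $w(k)^2(|k|+1)^{-n}$.

Hence each series $f$ in our algebra converges on $\Omega$, and
$\sup_{\rho\Omega}|f|\le\|f\|_\rho$. Conversely, let $f\in\cO(\Omega)$ have Taylor
coefficients $c_k$, and let $\rho<\tau<1$. Cauchy's inequalities give
$|c_k|s_k\tau^{|k|}\le\sup_{\tau\Omega}|f|$, whence
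\[
\|f\|_\rho\le\Bigl(\sum_k(|k|+1)^{n/2}(\rho/\tau)^{|k|}\Bigr)
\sup_{\tau\Omega}|f|<\infty.\qedhere
\]
\end{proof}

\section{Truncated norms}
\label{sect:trunc}

For $a=\sum_kc_kx^k$ in $A$ or in $B$, and for $d\in\Z_+$, put
\[
N_d(a)=\sum_{|k|\le d}|c_k|\,w(k),
\]
where $w$ is the weight of the algebra containing $a$. In both algebras,
$N_m(x_i^m)=1$.

\begin{lemma}
\label{lemma:distortion}
Let $E,F\in\{A,B\}$, and let $\theta\colon E\to F$ be a continuous homomorphism such
that $\theta(x_j)\in F_{\ge1}$ for all $j$. For each $\rho\in(0,1)$ there is $C>0$
such that
\begin{equation}
\label{distortion}
N_d(\theta(a))\le C\rho^{-d}N_d(a)\qquad(a\in E,\ d\in\Z_+).
\end{equation}
\end{lemma}
\begin{proof}
Choose $C>0$ and $\tau\in(0,1)$ with $\|\theta(a)\|_\rho\le C\|a\|_\tau$ for all
$a\in E$. We have $\theta(x^k)\in F_{\ge|k|}$, so
$\theta(E_{\ge d+1})\subseteq F_{\ge d+1}$ by continuity. Thus the terms of $a$ of
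degree greater than $d$ affect neither side of \eqref{distortion}, and we may assume
that there are none. Then
\[
\rho^dN_d(\theta(a))\le\|\theta(a)\|_\rho\le C\|a\|_\tau\le CN_d(a).\qedhere
\]
\end{proof}

The next lemma is what separates the polydisk from the ball.

\begin{lemma}
\label{lemma:shift}
Let $a\in A$, and let $g\in B_{\ge1}$ have zero coefficient at the monomial $x_1$.
Then, for all $m\ge1$ and all $i$,
\begin{align}
\label{shift_D}
N_{2m}(x_i^ma)&=N_m(a)&&\text{in }A,\\
\label{shift_B}
N_{2m}(g^mx_1^m)&\le 2^{-m/2}N_m(g^m)&&\text{in }B.
\end{align}
\end{lemma}
\begin{proof}
By \eqref{product}, multiplication by a monomial shifts the exponents and preserves
the moduli of the coefficients. This gives \eqref{shift_D}. The part of $g^m$ of
degree at most $m$ is the $m$th power of the linear part of $g$, so it contains only
monomials $x^k$ with $|k|=m$ and $k_1=0$. For such $k$,
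\[
w(m,k_2,\ldots,k_n)^2=\frac{m!\,k!}{(2m)!}=\binom{2m}{m}^{-1}w(k)^2\le2^{-m}w(k)^2.
\]
This gives \eqref{shift_B}.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:distortion} rests on the familiar device of discarding terms of
higher order. It is applied to the powers $x_i^d$ in the proof of the main theorem of
\cite{Pir}, and to tensor algebras in \cite[Proposition 6.17]{DM}. The binomial
factor in Lemma~\ref{lemma:shift} is the one that makes Bombieri's inequality
\cite{BBEM} sharp for forms in disjoint sets of variables.
\end{remark}

\section{Pirkovskii's $q$-analog of Poincar\'e's theorem}
\label{sect:Poincare}

It remains to meet the hypotheses of Lemmas~\ref{lemma:distortion}
and~\ref{lemma:shift}. The two comparisons of coefficients used below for $q\ne1$
are taken from Pirkovskii's proof. The M\"obius map used for $q=1$ is the customary
first step in proofs of Poincar\'e's theorem.

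\begin{lemma}
\label{lemma:normal}
Let $n\ge2$. If $A$ and $B$ are topologically isomorphic, then there is a topological
isomorphism $\varphi\colon A\to B$ such that
\begin{enumerate}
\item[\upshape(i)] $\varphi(x_j)\in B_{\ge1}$ for all $j$;
\item[\upshape(ii)] for some $i$, the coefficient of $\varphi(x_i)$ at $x_1$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any topological isomorphism $\varphi\colon A\to B$. Put $g_j=\varphi(x_j)\ne0$,
and let $p_j$ be the constant term of $g_j$.

Let $q\ne1$. Given $j$, choose $l\ne j$, and let $h$ be the lowest nonzero
homogeneous component of $g_l$. In the degree of $h$, the relation
$g_jg_l=q^{\pm1}g_lg_j$ reads $p_jh=q^{\pm1}p_jh$. Hence $p_j=0$, which is (i).
Now let $\beta_j$ be the coefficient of $g_j$ at $x_1$. The coefficients at $x_1^2$
in $g_1g_2=qg_2g_1$ give $\beta_1\beta_2=q\beta_1\beta_2$. Hence $\beta_1=0$ or
$\beta_2=0$, which is (ii).

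Let $q=1$, and regard $A$ and $B$ as function algebras (Lemma~\ref{lemma:classical}).
Since $x_j^m\to0$ in $A$, we have $p_j^m\to0$, so $p=(p_1,\ldots,p_n)\in\DD^n_1$. The
identity $\varphi(a)(0)=a(p)$ holds for polynomials, and hence for all $a\in A$. Let
$\mu$ be the automorphism of $\DD^n_1$ with components
$(z_j-p_j)/(1-\bar p_jz_j)$. As $\mu(p)=0$, replacing $\varphi$ by
$a\mapsto\varphi(a\circ\mu)$ yields (i). Since $n\ge2$, the linear part of
$\varphi(x_1)$ vanishes at some unit vector. Let $U$ be a unitary matrix with this
vector as its first column. Replacing $\varphi$ by $a\mapsto\varphi(a)\circ U$ keeps
(i) and yields (ii) with $i=1$.
\end{proof}

\begin{theorem}[Pirkovskii \cite{Pir}]
\label{thm:main}
Let $|q|=1$, $n\ge2$, and $0<r<\infty$. There is no topological algebra isomorphism
between $\cO_q(\DD^n_r)$ and $\cO_q(\BB^n_r)$.
\end{theorem}
\begin{proof}
Suppose there is one. Rescale to $r=1$, and take $\varphi$ and $i$ from
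Lemma~\ref{lemma:normal}. By (i) and continuity, $\varphi$ preserves constant terms,
and hence so does $\varphi^{-1}$. Thus Lemma~\ref{lemma:distortion} applies to both
maps. Fix $\rho\in(0,1)$ with $2\rho^8>1$, and let $C$ be such that
\eqref{distortion} holds for both.

Put $f=\varphi^{-1}(x_1)\in A$ and $g=\varphi(x_i)\in B$, so that
$\varphi(x_i^mf^m)=g^mx_1^m$. By (i) and (ii), Lemma~\ref{lemma:shift} applies to
$g$. For every $m\ge1$,
\begin{align*}
1=N_m(x_1^m)
&\le C\rho^{-m}N_m(f^m)&&\text{by \eqref{distortion} for $\varphi$}\\
&=C\rho^{-m}N_{2m}(x_i^mf^m)&&\text{by \eqref{shift_D}}\\
&\le C^2\rho^{-3m}N_{2m}(g^mx_1^m)&&\text{by \eqref{distortion} for $\varphi^{-1}$}\\
&\le C^2\rho^{-3m}2^{-m/2}N_m(g^m)&&\text{by \eqref{shift_B}}\\
&\le C^3\rho^{-4m}2^{-m/2}N_m(x_i^m)&&\text{by \eqref{distortion} for $\varphi$.}
\end{align*}
The last expression equals $C^3(2\rho^8)^{-m/2}$, which tends to $0$ as
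$m\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}
The parameters of the two algebras need not agree: the same proof shows that
$\cO_q(\DD^n_r)$ and $\cO_{q'}(\BB^n_{r'})$ are not topologically isomorphic whenever
$|q|=|q'|=1$, $n\ge2$, and $r,r'<\infty$. Indeed, the radii are rescaled separately,
and neither Section~\ref{sect:trunc} nor the case $q\ne1$ of
Lemma~\ref{lemma:normal} uses the equality $q'=q$. If $q=1$, then an isomorphism
forces $q'=1$ by commutativity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
L.\,A.\,Aizenberg and B.\,S.\,Mityagin,
\emph{Spaces of functions analytic in multicircular domains} (Russian),
Sibirsk. Mat. Zh. \textbf{1} (1960), 153--170.

\bibitem{BBEM}
B.\,Beauzamy, E.\,Bombieri, P.\,Enflo, and H.\,L.\,Montgomery,
\emph{Products of polynomials in many variables},
J. Number Theory \textbf{36} (1990), 219--245.

\bibitem{DM}
A.\,Dor-On and D.\,Markiewicz,
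\emph{Operator algebras and subproduct systems arising from stochastic matrices},
arXiv:1401.7032.

\bibitem{For}
O.\,Forster,
\emph{Zur Theorie der Steinschen Algebren und Moduln},
Math. Z. \textbf{97} (1967), 376--405.

\bibitem{Pir_ann}
A.\,Yu.\,Pirkovskii,
\emph{Quantum polydisk, quantum ball, and a $q$-analog of Poincar\'e's theorem},
arXiv:1311.0309.

\bibitem{Pir}
A.\,Yu.\,Pirkovskii,
\emph{Holomorphic functions on the quantum polydisk and on the quantum ball},
J. Noncommut. Geom. \textbf{13} (2019), no.~3, 857--886; arXiv:1508.05768.

\bibitem{Pir_def}
A.\,Yu.\,Pirkovskii,
\emph{Nonformal deformations of the algebras of holomorphic functions on the polydisk
and on the ball in $\CC^n$}, arXiv:2503.10640.

\bibitem{Poincare}
H.\,Poincar\'e,
\emph{Les fonctions analytiques de deux variables et la repr\'esentation conforme},
Rend. Circ. Mat. Palermo \textbf{23} (1907), 185--220.

\bibitem{Rudin}
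W.\,Rudin,
\emph{Function theory in the unit ball of $\CC^n$},
Springer, New York, 1980.

\bibitem{SSS}
G.\,Salomon, O.\,M.\,Shalit, and E.\,Shamovich,
\emph{Algebras of noncommutative functions on subvarieties of the noncommutative ball:
the bounded and completely bounded isomorphism problem}, arXiv:1806.00410.

\bibitem{SaSh}
J.\,Sampat and O.\,M.\,Shalit,
\emph{On the classification of function algebras on subvarieties of noncommutative
operator balls}, arXiv:2310.03564.

\bibitem{SSSS}
M.\,Scherer, O.\,M.\,Shalit, E.\,Shamovich, and M.\,Suryawanshi,
\emph{Isomorphisms and representations of noncommutative function algebras},
arXiv:2611.09389.

\bibitem{SS}
O.\,M.\,Shalit and B.\,Solel,
\emph{Subproduct systems}, arXiv:0901.1422.

\end{thebibliography}

\end{document}
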